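# Lagrangian submanifolds of nearly Kähler manifolds: minimality, splitting and rigidity in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäfer and Smoczyk proved that Lagrangian submanifolds of strict nearly Kähler six-manifolds and of nearly Kähler twistor spaces are minimal. We prove minimality in every strict nearly Kähler manifold. We then show that their two classes are exactly the irreducible strict nearly Kähler manifolds containing a Lagrangian that is not totally geodesic. In all other irreducible ones, every Lagrangian is locally the fixed set of an antiholomorphic isometric involution. Together with a splitting theorem, this describes the local structure of all Lagrangians in all nearly Kähler manifolds.

## 1. Introduction

An almost Hermitian manifold $(M,g,J)$ is *nearly Kähler* if $(\nabla_XJ)X=0$ for all $X$. It is *strict* if $\nabla_XJ\neq0$ for all $X\neq0$. A *Lagrangian* is an immersed submanifold of half the dimension on which $\omega=g(J\cdot,\cdot)$ vanishes. Manifolds are smooth and connected. Completeness is assumed only where stated.

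### Previous results

Ejiri [E] proved that Lagrangians in $S^6$ are minimal. Schäfer and Smoczyk [SS] extended this to all strict six-manifolds and to twistor spaces of positive quaternionic Kähler manifolds. They also proved that a Lagrangian splits along the Kähler and strict factors of $M$. More generally, it splits along $M_1\times M_2$ if the operators $\mathrm{Ric}-\mathrm{Ric}^*$ of the two factors have disjoint spectra.

In arbitrary dimension, Lê and Schwachhöfer [LS] identified the mean curvature with the Maslov form, which they showed to vanish on Lagrangians in strict six-manifolds. Aslan, Karigiannis and Madnick [AKM], extending work of Storm [St], showed that compact submanifolds of a twistor space that are Lagrangian for both its Kähler and its nearly Kähler structure are circle bundles over totally complex submanifolds. Tojo [T1, T2] classified the Lagrangians of compact 3-symmetric spaces *under the assumption that they are totally geodesic*.

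### Results

**Theorem 1.** *The mean curvature vector $H$ of a Lagrangian in a nearly Kähler manifold satisfies $\nabla_HJ=0$. In particular, every Lagrangian in a strict nearly Kähler manifold is minimal.*

A nearly Kähler manifold is locally a product
$$M_0\times M_1\times\dots\times M_k, \tag{1}$$
where $M_0$ is Kähler and $M_1,\dots,M_k$ are strict and irreducible (see §2). We call an irreducible strict factor **exceptional** if it is six-dimensional or is locally isomorphic to the twistor space of a quaternionic Kähler manifold $Q^{4m}$, $m\ge2$, of positive scalar curvature.

The main result is the following. The circle bundles $\mathcal L(N)$ are defined in §5.

**Theorem 2.** *Near each of its points, a Lagrangian in a nearly Kähler manifold is a product of pieces of the following kinds, with each factor of (1) used exactly once:*

- *(a) a Lagrangian in the Kähler factor $M_0$;*
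- *(b) a Lagrangian in a six-dimensional strict factor;*
- *(c) in a twistor factor over $Q^{4m}$, $m\geq 2$, an open part of the circle bundle $\mathcal L(N)$ over a totally complex submanifold $N^{2m}\subset Q$;*
- *(d) in a non-exceptional strict factor, the fixed set of a local antiholomorphic isometric involution;*
- *(e) the graph of a local antiholomorphic isometry between two different strict factors.*

*Conversely, every such product is Lagrangian.*

Pieces (d) and (e) are totally geodesic. The next theorem shows that the list of exceptional factors cannot be shortened.

**Theorem 3.** *Every point of a nearly Kähler manifold $M$ lies on a Lagrangian. All Lagrangians in $M$ are totally geodesic if and only if $M$ is strict and has no exceptional local factor.*

A *real form* of $M$ is a connected component of the fixed set of an antiholomorphic isometric involution of $M$.

**Theorem 4.** *Let $M$ be complete, simply connected and strict, with no exceptional factor. Then every Lagrangian immersion into $M$ is a local isometry onto an open subset of a real form. Real forms are compact and extrinsically homogeneous, and there are only finitely many up to holomorphic isometries of $M$.*

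To my knowledge, the following statements are new:

- minimality in general;
- splitting without a spectral hypothesis, with graphs as the only exception;
- the rigidity in Theorems 2(d), 3 and 4.

In particular, for non-exceptional spaces Tojo's hypothesis holds automatically, so his classification covers all Lagrangians. Item (c) is essentially known from [SS] and [AKM], and we include its short proof.

The main idea is that the second fundamental form of a Lagrangian lies in the first prolongation of the complexified stabiliser of the torsion. We show that this prolongation vanishes for non-exceptional factors. The argument also recovers a local form of Nagy's structure theorem [N2], which we do not assume.

## 2. Preliminaries

Put $T(X,Y)=T_XY=-J(\nabla_XJ)Y$ and $\tau(X,Y,Z)=g(T(X,Y),Z)$. The canonical connection $\bar\nabla=\nabla+\frac12T$ has torsion $T$. We use the following standard facts, due to Gray and Kirichenko (see [SS, §2], [LS, §2]). The tensor $\tau$ is a 3-form, and
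$$T(JX,Y)=T(X,JY)=-JT(X,Y),\qquad d\omega=-3\tau(J\cdot,\cdot,\cdot),$$
$$\bar\nabla g=0,\qquad \bar\nabla J=0,\qquad \bar\nabla T=0 .$$
We regard $V=T_pM$ as a complex vector space via $J$. Then
$$\psi=\tau+\tfrac i3\,d\omega$$
is a $\bar\nabla$-parallel, complex trilinear 3-form.

Let $K\subset U(V)$ be the stabiliser of $\psi$, let $\mathfrak k$ be its Lie algebra, and set
$$\mathfrak g=\mathfrak k\oplus J\mathfrak k\subset\mathfrak{gl}_{\mathbb C}(V).$$
The algebra $\mathfrak g$ annihilates $\psi$. By parallel transport, these data are independent of $p$ up to isomorphism.

The curvature $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ takes values in $\mathfrak k$. Writing $\mathfrak S$ for the cyclic sum, the first Bianchi identity is
$$\mathfrak S\,\bar R(X,Y)Z=\mathfrak S\,T(T(X,Y),Z). \tag{2}$$

Call a real subspace $E\subset V$ an *ideal* if $T(V,E)\subset E$. Put $V_0=\{X:T_X=0\}$.

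**Lemma 5.** *There are finitely many minimal nonzero ideals $V_1,\dots,V_k$ contained in $V_0^\perp$. They are $J$-invariant, and $V=V_0\oplus V_1\oplus\dots\oplus V_k$ orthogonally.*

*Proof.* Each $T_X$ is skew, so the orthogonal complement of an ideal is an ideal. Hence $V_0^\perp$ is an orthogonal sum of minimal ideals $V_1,\dots,V_k$.

Let $E\subset V_0^\perp$ be any minimal ideal. For some $i\geq1$ we have $0\ne T(V_i,E)\subset V_i\cap E$, so $E=V_i$.

Finally, the span of $T(V,V_i)$ is a nonzero $J$-invariant ideal contained in $V_i$, so it equals $V_i$. ∎

The restricted holonomy group of $\bar\nabla$ is connected and permutes the $V_i$, so it preserves each of them. They therefore extend locally to $\bar\nabla$-parallel distributions. Being ideals, these distributions are also $\nabla$-parallel.

The local de Rham theorem now gives (1). The structure $J$ splits as well, because $(\nabla_XJ)Y=JT(X,Y)=0$ for $X,Y$ in different summands. We call a strict manifold *irreducible* if $k=1$.

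## 3. Minimality and splitting

For a complex Lie algebra $\mathfrak a\subset\mathfrak{gl}(E)$, the *first prolongation* $\mathfrak a^{(1)}$ is the space of symmetric complex bilinear maps $S:E\times E\to E$ such that $S_X=S(X,\cdot)\in\mathfrak a$ for all $X$.

Let $L$ be a Lagrangian with second fundamental form $h$. At $p\in L$ we have $V=T_pL\oplus JT_pL$, so $h$ extends to a symmetric complex bilinear map $V\times V\to V$. The next lemma reformulates identities of [E] and [SS, §3].

**Lemma 6.** *For $X\in T_pL$ we have $h_X\in\mathfrak k$. Hence $h\in\mathfrak g^{(1)}$.*

*Proof.* Since $d\omega|_L=0$, the form $\psi$ is real on $TL$, and $T(TL,TL)\subset TL$. So $h(X,Y)$ is also the normal part of $\bar\nabla_XY$.

Write $h(X,Y)=JC_XY$ with $C_X\in\operatorname{End}(T_pL)$. Differentiating $\omega|_L=0$ with $\bar\nabla$ gives
$$\omega(h_XY,Z)+\omega(Y,h_XZ)=0.$$
Thus $C_X$ is symmetric and $h_X$ is skew-Hermitian.

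For tangent vectors $Y_1,Y_2,Y_3$, consider
$$\psi(h_XY_1,Y_2,Y_3)+\psi(Y_1,h_XY_2,Y_3)+\psi(Y_1,Y_2,h_XY_3). \tag{3}$$
Differentiating $\operatorname{Im}\psi|_L=0$ shows that its imaginary part vanishes. Each term is purely imaginary because $h_XY_j\in JT_pL$. Hence (3) vanishes. By complex linearity, $h_X$ annihilates $\psi$. ∎

**Proof of Theorem 1.** Let $(e_a)$ be an orthonormal basis of $T_pL$, and let $H=\sum_a h(e_a,e_a)$. Put $X=Y_1=e_a$ in (3) and sum over $a$. The second term contributes
$$\sum_a\psi(e_a,h_{Y_2}e_a,Y_3)=i\sum_{a,b}g(C_{Y_2}e_a,e_b)\,\psi(e_a,e_b,Y_3)=0,$$
since $C_{Y_2}$ is symmetric and $\psi$ is skew. The third term contributes zero for the same reason.

Thus $\psi(H,Y_2,Y_3)=0$ for all tangent $Y_2,Y_3$. By complex linearity this holds for all $Y_2,Y_3\in V$. So $T_H=0$, that is, $\nabla_HJ=0$. ∎

In the notation of [SS, §3], the point is that their tensor $\alpha$ vanishes in every dimension.

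Now let $\sigma=\sigma_p$ be the reflection of $V$ equal to $1$ on $T_pL$ and to $-1$ on $JT_pL$. It is an antilinear isometry. Since $\psi$ is real on $T_pL$, we have $\sigma^*\psi=\bar\psi$, and therefore
$$\sigma^*\tau=\tau. \tag{4}$$

**Proposition 7.** *Locally, $L$ is a product of Lagrangians in single factors of (1) and of graphs of antiholomorphic isometries between pairs of strict factors.*

*Proof.* By (4), $\sigma$ preserves $V_0$ and permutes $V_1,\dots,V_k$. The permutation is an involution, and by continuity it is locally constant along $L$.

For each orbit $O\subset\{0,\dots,k\}$, put $V_O=\bigoplus_{i\in O}V_i$ and $M_O=\prod_{i\in O}M_i$. The space $V_O$ is invariant under $\sigma$ and $J$. Hence
$$T_pL=\bigoplus_O\,(T_pL\cap V_O),$$
and each summand is Lagrangian in $V_O$.

The projection $L\to M_O$ thus has constant rank, and its local image is a Lagrangian $L_O$. Locally $L\subset\prod_O L_O$, and the dimensions agree, so $L$ is open in this product.

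If $O=\{i,j\}$ with $i\ne j$, then $TL_O=\{X+\sigma X:X\in V_i\}$. So $L_O$ is locally the graph of a map whose differential is the antilinear isometry $\sigma|_{V_i}$. ∎

## 4. The prolongation

We use the classical classification of irreducible linear Lie algebras with nonzero prolongation.

**Theorem (Cartan; Kobayashi–Nagano [C, KNa]; see also [MS]).** *Let $\mathfrak a\subset\mathfrak{gl}(W)$ be an irreducible complex Lie algebra with $\mathfrak a^{(1)}\neq0$. Then $\mathfrak a$ is $\mathfrak{sl}(W)$, $\mathfrak{gl}(W)$, $\mathfrak{sp}(W)$, $\mathfrak{sp}(W)\oplus\mathbb C\,\mathrm{Id}$, or the degree zero part of a simple graded Lie algebra $W\oplus\mathfrak a\oplus W^*$.*

In the last case $\mathfrak a$ contains the grading element, and hence $\mathrm{Id}_W$. So if $\mathrm{Id}_W\notin\mathfrak a$, then $\mathfrak a$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$.

We also use an elementary observation. If $\mathfrak a$ preserves each summand of $E=\bigoplus_j E_j$ and $S\in\mathfrak a^{(1)}$, then
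$$S(E_i,E_j)\subset E_i\cap E_j=0\qquad(i\neq j). \tag{5}$$

**Proposition 8.** *Let $M$ be strict and irreducible, with $\dim M>6$ and $\mathfrak g^{(1)}\ne0$. Then there is an orthogonal $\mathfrak k$-invariant complex splitting $V=W\oplus\ell$, with $\dim_{\mathbb C}W=2m\ge4$ and $\dim_{\mathbb C}\ell=1$, and a constant $\kappa>0$, such that*
$$\psi\in\Lambda^2W^*\otimes\ell^*,\qquad T_\xi^2|_W=-\kappa^2|\xi|^2\,\mathrm{Id}_W\quad(\xi\in\ell). \tag{6}$$

*Proof.* Fix $0\ne S\in\mathfrak g^{(1)}$.

*Step 1: reduction to an irreducible algebra.* Decompose $V$ orthogonally into irreducible complex $\mathfrak k$-modules. By (5), some summand $W$ has $S(W,W)\ne0$. Also by (5), for $X\in W$ the map $S_X$ lies in the ideal
$$\mathfrak a=\{A\in\mathfrak g:A|_{W^\perp}=0\}.$$
We regard $\mathfrak a$ as a subalgebra of $\mathfrak{gl}(W)$. Then $0\neq S|_{W\times W}\in\mathfrak a^{(1)}$.

Taking Hermitian and skew-Hermitian parts shows that $\mathfrak a=\mathfrak k'\oplus J\mathfrak k'$, where $\mathfrak k'=\mathfrak a\cap\mathfrak k$. Since $\mathfrak k$ is compact, the ideal $\mathfrak k'$ has a complementary ideal that commutes with it. So the $\mathfrak k'$-isotypic components of $W$ are $\mathfrak k$-invariant. It follows that $W=W_1\oplus\dots\oplus W_s$ with isomorphic irreducible $\mathfrak a$-modules $W_j$.

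Suppose $s>1$ and $X\in W_i$. By (5), $S_X\in\mathfrak a$ vanishes on some $W_j$ with $j\ne i$. As the modules are isomorphic, $S_X$ vanishes on $W$. This contradicts $S(W,W)\neq0$. Hence $\mathfrak a$ acts irreducibly on $W$.

*Step 2: the form of $\psi$.* Write $\psi=\psi_0+\psi_1+\psi_2+\psi_3$, where
$$\psi_j\in\Lambda^jW^*\otimes\Lambda^{3-j}(W^\perp)^*.$$
The algebra $\mathfrak a$ annihilates each $\psi_j$. By strictness, $\psi_1,\psi_2,\psi_3$ are not all zero. Since $\mathrm{Id}_W$ acts on $\psi_j$ by $-j$, it does not belong to $\mathfrak a$. So either $\mathfrak a=\mathfrak{sl}(W)$ with $\dim_{\mathbb C} W\ge3$, or $\mathfrak a=\mathfrak{sp}(W,\Omega)$ with $\dim_{\mathbb C} W=2m\ge2$.

In the first case, $W^*$ and $\Lambda^2W^*$ have no nonzero invariants, and $\Lambda^3W^*$ has one only if $\dim_{\mathbb C} W=3$. Thus $\dim_{\mathbb C} W=3$ and $\psi=\psi_0+\psi_3$. Then $W$ is an ideal, so $V=W$. This contradicts $\dim M>6$.

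In the second case, $W^*$ and $\Lambda^3W^*$ have no nonzero invariants, and the invariants of $\Lambda^2W^*$ are the multiples of $\Omega$. Therefore
$$\psi=\Omega\wedge\vartheta+\psi_0,\qquad 0\ne\vartheta\in(W^\perp)^*.$$
Let $U=\ker\vartheta\subset W^\perp$, and let $\ell$ be the orthogonal complement of $U$ in $W^\perp$. Then $T(W,U)=0$, and $T(W,W)$ spans $\ell$.

*Step 3: $U=0$.* We use the Bianchi identity as in [N2, §3]. Take $X,Y\in W$ and $Z,Z'\in U$, and pair (2) with $Z'$. Since the curvature operators preserve $W$ and $T(W,U)=0$, we obtain
$$g(\bar R(X,Y)Z,Z')=g(T(X,Y),T(Z,Z')).$$
Replacing $(Z,Z')$ by $(JZ,JZ')$ preserves the left side and changes the sign of the right side. So both sides vanish, which gives $\tau(\ell,U,U)=0$.

Also $T(\ell,\ell)=0$, because $\ell$ is a complex line. Together with $T(W,U)=0$, this shows that $U$ is an ideal. Hence $U=0$. It follows that $\psi_0=0$ and $m\ge2$.

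Finally, let $\xi\in\ell$ be a unit vector. The map $T_\xi|_W$ is nonzero, skew and antilinear. It commutes with $\mathfrak k'$, because $\mathfrak k'$ annihilates $T$ and $\xi$. By Schur's lemma its square is a negative scalar $-\kappa^2$. Since $T_{J\xi}=-JT_\xi$, formula (6) follows for all $\xi\in\ell$. ∎

## 5. The exceptional factors

Let $Q^{4m}$, $m\ge2$, be quaternionic Kähler, with parallel quaternionic bundle $\mathcal G\subset\mathfrak{so}(TQ)$. For a quaternionic basis $I_1,I_2,I_3=I_1I_2$ of $\mathcal G$, put $\omega_a=g(I_a\cdot,\cdot)$. The standard curvature identity [B, Ch. 14] is
$$[R^Q(X,Y),I_1]=\nu\big(\omega_2(X,Y)I_3-\omega_3(X,Y)I_2\big),\qquad \nu=\frac{\mathrm{scal}}{4m(m+2)}. \tag{7}$$

The twistor space is the sphere bundle $\pi:\mathcal Z=\{z\in\mathcal G:z^2=-1\}\to Q$. The connection splits $T\mathcal Z=\mathcal H\oplus\mathcal V$. At $z$, the bracket of the horizontal lifts of $X$ and $Y$ has vertical part $-[R^Q(X,Y),z]$.

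For $\nu>0$, the nearly Kähler structure on $\mathcal Z$ is defined as follows. The splitting is orthogonal, $\pi$ is a Riemannian submersion, and the fibres are round of curvature $2\nu$. The structure $J$ acts as $z$ on $\mathcal H_z$ and as $a\mapsto-za$ on $\mathcal V_z$.

The next lemma is known (see [N1] for complete manifolds and [A] for the local statement). We include a proof.

**Lemma 9.** *A manifold as in Proposition 8 is locally isomorphic to such a twistor space.*

*Proof.* Extend $W$ and $\ell$ locally to $\bar\nabla$-parallel distributions $\mathcal H$ and $\mathcal V$. Since $T(\mathcal V,\mathcal V)=0$, the distribution $\mathcal V$ is integrable. Let $\pi:M\to Q$ be a local leaf space with connected fibres.

For projectable horizontal $X$ and vertical $\xi$, the horizontal part of the definition of torsion gives $\bar\nabla_\xi X=T_\xi X$. As $T_\xi$ is skew, the horizontal metric descends to $Q$. Identify $\mathcal H$ with $\pi^*TQ$. Because $T(\mathcal H,\mathcal H)\subset\mathcal V$, the connection $\pi^*\nabla^Q$ equals $\bar\nabla$ in horizontal directions. In a vertical direction $\xi$ it equals $\bar\nabla_\xi-T_\xi$.

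For a unit vertical vector $\xi$, the endomorphisms
$$I_1=J,\qquad I_2=\kappa^{-1}T_\xi,\qquad I_3=-\kappa^{-1}T_{J\xi}$$
of $\mathcal H$ form a quaternionic basis, by (6). Their span is $\bar\nabla$-parallel and closed under commutators, so it is $\pi^*\nabla^Q$-parallel. It therefore descends to a parallel quaternionic bundle $\mathcal G$ on $Q$.

The section $J|_{\mathcal H}$ defines a map $F:M\to\mathcal Z$ over $Q$. It sends horizontal vectors to horizontal vectors. On vertical vectors,
$$dF(\xi)=-[T_\xi,J]=2\kappa I_3,\qquad dF(J\xi)=2\kappa I_2=-I_1\,dF(\xi).$$
So $F$ is a local diffeomorphism preserving the almost complex structures.

For horizontal fields $X,Y$ on $M$, the vertical part of $[X,Y]$ is $-T(X,Y)$, and
$$T(X,Y)=\kappa\,\omega_2(X,Y)\,\xi-\kappa\,\omega_3(X,Y)\,J\xi .$$
Applying $dF$ and comparing with (7) gives $\nu=2\kappa^2>0$. The fibres of $\mathcal Z$ then have curvature $4\kappa^2$, so $F$ is a local isometry. ∎

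**Corollary 10.** *If $M$ is strict and has no exceptional factor, then $\mathfrak g^{(1)}=0$.*

*Proof.* A nonzero complex 3-form requires complex dimension at least three, so every factor has real dimension greater than six. By Proposition 8 and Lemma 9, the prolongation of each factor vanishes. The algebra $\mathfrak g$ preserves each $V_i$, and its restriction to $V_i$ lies in the corresponding algebra of $M_i$. Now apply (5). ∎

A submanifold $N^{2m}\subset Q^{4m}$ is *totally complex* if, locally along $N$, there is a quaternionic basis with $I_1TN=TN$ and $I_2TN=I_3TN=T^\perp N$. Following [St, AKM], put
$$\mathcal L(N)=\{z\in\mathcal Z_q:\ q\in N,\ zT_qN=T_q^\perp N\}.$$
This is the unit circle bundle of $\operatorname{span}(I_2,I_3)$.

**Proposition 11** (cf. [SS, AKM]). *For $m\ge2$, the Lagrangians of $\mathcal Z$ are locally exactly the open subsets of the bundles $\mathcal L(N)$.*

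*Proof.* Let $L$ be Lagrangian. The quadratic form $X\mapsto|T_X|^2$ has eigenspaces $\mathcal H$ and $\mathcal V$, with eigenvalues in the ratio $1:m$ [SS, §6]. By (4), $\sigma$ preserves both eigenspaces. So $TL$ is the sum of a vertical line and a horizontal $2m$-plane. Locally, $L$ therefore fibres in arcs over a submanifold $N^{2m}\subset Q$.

Each $z$ in the arc over $q$ satisfies $zT_qN\perp T_qN$. The linear space $\{a\in\mathcal G_q:aT_qN\perp T_qN\}$ thus contains two anticommuting complex structures $I_2,I_3$. Their product preserves $T_qN$, so this space has dimension exactly two. Hence $N$ is totally complex and $L$ is open in $\mathcal L(N)$.

Conversely, let $N$ be totally complex. Extend an adapted basis to a neighbourhood in $Q$ and write
$$\nabla I_2=-\alpha_3\otimes I_1+\alpha_1\otimes I_3,\qquad \nabla I_3=\alpha_2\otimes I_1-\alpha_1\otimes I_2.$$
The forms $\omega_2,\omega_3$ vanish on $N$, and hence so do their differentials. This gives $\alpha_3\wedge\omega_1=\alpha_2\wedge\omega_1=0$ on $N$. Since $\omega_1|_N$ is nondegenerate and $\dim N\ge4$, we get $\alpha_2|_N=\alpha_3|_N=0$.

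So $\operatorname{span}(I_2,I_3)$ is parallel along $N$. Therefore $T_z\mathcal L(N)$ is the sum of the horizontal lift of $T_qN$ and a vertical line. This subspace is Lagrangian. ∎

**Proposition 12.** *Every point of an exceptional factor, or of a Kähler manifold of positive dimension, lies on a Lagrangian that is not totally geodesic.*

*Proof. Kähler case.* In Darboux coordinates, take the graphs of $df$ for homogeneous cubic polynomials $f$. They have the same tangent space at the origin and different second fundamental forms there.

*Six-dimensional case.* The structure is real analytic [LS, §2]. Consider the differential ideal generated by $\omega$ and $d\omega$.

Every line $\mathbb RX$ is an integral element, with polar space $(JX)^\perp$ of dimension five. The integral 2-planes are cut out transversally by the equation $\omega=0$. If $X,Y$ is an orthonormal basis of such a plane, its polar space is $\{JX,JY,JT(X,Y)\}^\perp$. This has dimension three, because $\psi$ is a nonzero complex volume form.

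All these integral elements are therefore regular. Two applications of the Cartan–Kähler theorem [BCG, Ch. III] show that every germ of a regular analytic curve $\gamma$ lies in a Lagrangian. Choose $\gamma$ with $\nabla_{\dot\gamma}\dot\gamma=J\dot\gamma$ at the given point. Then $h(\dot\gamma,\dot\gamma)=J\dot\gamma\ne0$ there.

*Twistor case.* Reversing $J$ on $\mathcal V$ gives an integrable complex structure for which $\mathcal H$ is a holomorphic contact distribution [Sa]. Given $z\in\mathcal Z_q$, choose $z_1\in\mathcal Z_q$ orthogonal to $z$. By the holomorphic Darboux theorem, there are two different germs of complex Legendrian submanifolds at $z_1$ with the same tangent space.

Let $\Lambda$ be either germ. It is the graph of a section $I_1$ over $N=\pi(\Lambda)$, and $I_1TN=TN$. Brackets of vector fields tangent to $\Lambda$ are horizontal, so (7) gives $\omega_2|_N=\omega_3|_N=0$. Thus $N$ is totally complex and $z\in\mathcal L(N)$.

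The germ $N$ determines $I_1$ up to sign, and the sign is fixed by $z_1$. So we obtain two different germs $N$ with the same tangent space at $q$. If $\mathcal L(N)$ is totally geodesic near $z$, then projecting horizontal geodesics shows that $N=\exp_q(T_qN)$ near $q$. This can hold for at most one of the two germs. ∎

## 6. Vanishing prolongation

When $\mathfrak g^{(1)}=0$, the torsion determines the curvature. The idea of deducing homogeneity from the absence of algebraic curvature tensors is due to Cleyton and Swann [CS].

**Proposition 13.** *Suppose $\mathfrak g^{(1)}=0$. Then $\bar\nabla\bar R=0$. Every linear isometry $u:T_pM\to T_qM$ with $u^*\tau=\tau$ and $uJ=\pm Ju$ preserves $\bar R$ and is the differential of a local isometry. This isometry is holomorphic or antiholomorphic according to the sign. It is global if $M$ is complete and simply connected.*

*Proof.* The tensor $B=u^*\bar R_q-\bar R_p$ takes values in $\mathfrak k$. By (2), it satisfies $\mathfrak S\,B(X,Y)Z=0$. It therefore has pair symmetry, and so $B(JX,JZ)=B(X,Z)$.

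Fix $Y$ and put
$$S_X=B(X,Y)-JB(JX,Y)\in\mathfrak g .$$
This is complex linear in $X$. The Bianchi identity gives
$$\begin{aligned}S_XZ-S_ZX&=\big(B(X,Y)Z-B(Z,Y)X\big)-\big(B(JX,Y)JZ-B(JZ,Y)JX\big)\\&=B(X,Z)Y-B(JX,JZ)Y=0 .\end{aligned}$$
So $S\in\mathfrak g^{(1)}=0$. Since $\mathfrak k\cap J\mathfrak k=0$, we get $B=0$.

Taking $u$ to be parallel transport shows that $\bar\nabla\bar R=0$.

For a connection with parallel torsion and curvature, a linear isomorphism preserving both tensors extends to a local affine map. The extension is global if the connection is complete and the manifold is simply connected [KNo, Ch. VI, §7]. Here $\bar\nabla$ has the same geodesics as $\nabla$, so it is complete when $g$ is.

The extension pulls $g$ and $J$ back to parallel tensors. These agree with $g$ and $\pm J$ at $p$, and hence everywhere. ∎

Let $\Sigma$ be the compact set of antilinear isometric involutions of $V$ that preserve $\tau$.

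**Lemma 14.** *The group $K$, acting by conjugation, has finitely many orbits on $\Sigma$.*

*Proof.* Let $\sigma'\in\Sigma$ be close to $\sigma\in\Sigma$. Then $\sigma'\sigma=\exp A$ for a small $A\in\mathfrak k$. Conjugation by $\sigma$ inverts $\sigma'\sigma$, so $\sigma A\sigma=-A$. Thus
$$\sigma'=\exp(A/2)\,\sigma\exp(-A/2).$$
The orbits are therefore open in the compact set $\Sigma$. ∎

**Lemma 15.** *If $M$ is strict and irreducible and $\mathfrak g^{(1)}=0$, then $\Sigma\ne\emptyset$.*

*Proof.* We use Nomizu's construction. On $\mathfrak l=\mathfrak k\oplus V$, extend the bracket of $\mathfrak k$ by
$$[A,X]=AX,\qquad [X,Y]=-\bar R(X,Y)-T(X,Y).$$
By Proposition 13, $\bar R$ is parallel and $K$-invariant. Together with the two Bianchi identities, this gives the Jacobi identity.

Let $\theta$ act as the identity on $\mathfrak k$ and as $e^{2\pi J/3}$ on $V$. Since $e^{2\pi J/3}$ is a central element of $K$, the map $\theta$ is an automorphism of $\mathfrak l$ of order three.

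*The Killing form.* The Killing form $\beta$ of $\mathfrak l$ is negative definite on $\mathfrak k$, and $\theta$-invariance gives $\beta(\mathfrak k,V)=0$. For $X\in V$, the trace of $\operatorname{ad}_X^2$ is
$$\beta(X,X)=-2\,\overline{\mathrm{Ric}}(X,X)-|T_X|^2 .$$
The Ricci tensor $\overline{\mathrm{Ric}}$ of $\bar\nabla$ is positive definite on every strict nearly Kähler manifold [N1; A, §3]. So $\mathfrak l$ is compact semisimple.

Each $T_X$ is skew for both $g$ and $\beta|_V$. The eigenspaces of $\beta|_V$ with respect to $g$ are therefore ideals of $V$. By irreducibility, $g$ is a multiple of $\beta|_V$.

*The simple ideals.* Let $\mathfrak i$ be a nonzero $\theta$-invariant ideal of $\mathfrak l$. Then $\mathfrak i=(\mathfrak i\cap\mathfrak k)\oplus(\mathfrak i\cap V)$, and $\mathfrak i\cap V$ is an ideal of $V$. It is nonzero because $\mathfrak k$ acts faithfully on $V$. Hence $\mathfrak i\supset V$. It follows that $\theta$ permutes the simple ideals of $\mathfrak l$ transitively.

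*Inverting $\theta$.* We find an involutive automorphism $\rho$ of $\mathfrak l$ with $\rho\theta\rho=\theta^{-1}$. By the standard description of automorphisms of compact semisimple Lie algebras (see [H, Chs. IX–X]), there are three cases.

1. The algebra $\mathfrak l$ is a sum of three copies of a simple algebra, permuted cyclically by $\theta$. Take $\rho$ to be a transposition.
2. The algebra $\mathfrak l$ is simple, and $\theta=\exp(\operatorname{ad}t)$ with $t$ in a maximal abelian subalgebra $\mathfrak t$. Take $\rho$ to be a Chevalley involution $c$, which acts as $-1$ on $\mathfrak t$.
3. We have $\mathfrak l=\mathfrak{so}(8)$ and, after conjugation, $\theta=\delta\exp(\operatorname{ad}t)$. Here $\delta$ is a diagram automorphism of order three and $t\in\mathfrak t^\delta$. A diagram automorphism $\mu$ of order two inverts $\delta$ and fixes $\mathfrak t^\delta$ pointwise. The standard Chevalley involution $c$ commutes with $\delta$ and $\mu$. Take $\rho=c\mu$.

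In each case $\rho$ preserves $\mathfrak k=\ker(\theta-1)$, $V=\operatorname{im}(\theta-1)$ and $\beta$. Hence it preserves $T$ and $g$. On $V$ it anticommutes with $J=(\theta-\theta^{-1})/\sqrt3$. So $\rho|_V\in\Sigma$. ∎

## 7. Proofs of Theorems 2–4

**Proof of Theorem 2.** By Proposition 7, it remains to describe a Lagrangian $L$ in a single factor. Kähler and six-dimensional factors give (a) and (b). Twistor factors give (c), by Proposition 11.

In a non-exceptional strict factor, $\mathfrak g^{(1)}=0$ by Corollary 10. Lemma 6 then gives $h\equiv0$, so $L=\exp_p(T_pL)$ near $p$. By (4) and Proposition 13, $\sigma_p$ extends to an antiholomorphic isometry of a normal ball around $p$. In normal coordinates this isometry is the linear map $\sigma_p$. It is therefore an involution whose fixed set is $\exp_p(T_pL)$. This gives (d).

For the converse, pieces of type (c) are Lagrangian by Proposition 11. Pieces of types (d) and (e) are Lagrangian because antiholomorphic isometries reverse the sign of $\omega$. Products of Lagrangians are Lagrangian. ∎

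**Proof of Theorem 3.** In a Kähler or exceptional factor, Proposition 12 gives a Lagrangian through any point. In a non-exceptional strict factor, Corollary 10, Lemma 15 and Proposition 13 give a local antiholomorphic isometric involution fixing any chosen point. Its fixed set is Lagrangian. Taking products proves existence.

If $M$ has an exceptional factor or a Kähler factor of positive dimension, Proposition 12 lets us choose this product so that it is not totally geodesic. Otherwise $\mathfrak g^{(1)}=0$ by Corollary 10, and every Lagrangian is totally geodesic by Lemma 6. ∎

**Proof of Theorem 4.** A complete strict nearly Kähler manifold is compact [N1]. So real forms are compact, embedded and totally geodesic.

By Corollary 10 and Proposition 13, the group of holomorphic isometries acts transitively on $M$, and its isotropy group at a point $o$ is $K$. Each $\sigma\in\Sigma$ extends to a global antiholomorphic isometric involution. Let $L_\sigma$ be the corresponding real form through $o$.

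Let $L$ be any Lagrangian. After moving it, we may assume that it passes through $o$. Let $\sigma\in\Sigma$ be its reflection there. Then $L$ is connected and totally geodesic, and it is tangent at $o$ to the complete totally geodesic submanifold $L_\sigma$. Hence $L$ maps into $L_\sigma$, and this map is a local isometry. In particular, every real form is congruent to some $L_\sigma$.

Involutions conjugate under $K$ give congruent real forms. Finiteness therefore follows from Lemma 14.

Finally, let $x,y\in L_\sigma$. Since $h=0$, the $\bar\nabla$-parallel transport along a curve in $L_\sigma$ from $x$ to $y$ maps $T_xL_\sigma$ to $T_yL_\sigma$. By Proposition 13 it extends to a holomorphic isometry of $M$. This isometry maps $x$ to $y$ and maps $L_\sigma=\exp_x(T_xL_\sigma)$ onto $\exp_y(T_yL_\sigma)=L_\sigma$. So $L_\sigma$ is extrinsically homogeneous. ∎

By homogeneity, two real forms through $o$ that are congruent are already congruent under $K$. So the congruence classes of real forms correspond bijectively to the finite set $\Sigma/K$.

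## 8. Examples

**Non-exceptional spaces.** Theorem 4 applies to the following 3-symmetric spaces.

- The spaces $G\times G=G^3/\Delta G$, where $G$ is compact, simple and simply connected and $\dim G>3$. The isotropy representation is complex irreducible of dimension $\dim G$.
- The flag manifolds $SU(a+b+c)/S(U(a)\times U(b)\times U(c))$ with $a,b\ge2$ and $c\ge1$. The isotropy representation has three inequivalent irreducible summands, of complex dimensions $ab$, $bc$ and $ca$. The torsion of any two of them spans the third.

These spaces are irreducible and have dimension greater than six. Their isotropy algebras preserve no complex line, so they are not twistor spaces. In particular, the abundance of Lagrangians in $S^3\times S^3$ has no analogue in $G\times G$ for any other simple $G$.

**Products.** Give $S^6$ and the nearly Kähler $\mathbb{CP}^3$ the same scalar curvature. The spectral hypothesis of [SS] then fails, but by Theorem 2 every Lagrangian in $S^6\times\mathbb{CP}^3$ is still locally a product. In $S^6\times S^6$, the graph of the antipodal map is a piece of type (e).

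**Orientability.** Lagrangians in strict six-manifolds are orientable [SS]. This statement does not extend to higher dimensions. The real flag manifold
$$SO(4)/S(O(1)\times O(2)\times O(1))$$
is a real form of the strict ten-manifold $SU(4)/S(U(1)\times U(2)\times U(1))$. The element $\operatorname{diag}(-1,-1,1,1)$ of the connected group $SO(4)$ fixes its base point and acts on its tangent space with eigenvalues $1,1,-1,-1,-1$. So this Lagrangian is not orientable.
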